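\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Arboreal representations in positive characteristic]{Galois groups of iterated unicritical polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15, 11R32. Secondary: 11R58, 37P05}

\begin{document}

\begin{abstract}
We prove that every iterate of $x^2+t$ has the largest possible Galois group over $\F_p(t)$, for every odd prime $p$. This answers a question of Jones. The same holds for $x^d+t$ in every characteristic not dividing $d$. For $x^d+c$ over an arbitrary function field, with an arbitrary base point, we show that surjectivity of the arboreal representation is decided at a finite level, and we bound this level nearly optimally and independently of the characteristic. As an application, we prove that for each nonconstant $c\in\F_q[t]$ almost all base points give a surjective representation, and that almost all monic quadratic polynomials over $\F_q[t]$, $q$ odd, have surjective representations.
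\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, let $k$ be a field of characteristic not dividing $d$ that contains the $d$-th roots of unity, and let $K$ be a function field in one variable over $k$. Given $f(x)=x^d+c$ with $c\in K$ nonconstant and a base point $\alpha\in K$, write $f^n$ for the $n$-th iterate of $f$, write $K_n$ for the splitting field of $f^n(x)-\alpha$, and set
\[G_n(f,\alpha):=\Gal(K_n/K),\qquad G_\infty(f,\alpha):=\varprojlim G_n(f,\alpha).\]
When all of the $f^n(x)-\alpha$ are separable, their roots form a complete $d$-ary tree $T_\infty$, and the action of $G_\infty(f,\alpha)$ on $T_\infty$ is the \emph{arboreal representation} of $(f,\alpha)$.

The field $K_n$ is obtained from $K_{n-1}$ by extracting $d$-th roots of $d^{n-1}$ elements. Hence $G_n(f,\alpha)$ embeds in the $n$-fold wreath power $W_n$ of the cyclic group of order $d$, and $G_\infty(f,\alpha)$ embeds in $W_\infty=\varprojlim W_n$. We call $K_n/K_{n-1}$ \emph{maximal} if it has degree $d^{d^{n-1}}$. We call the representation \emph{surjective} if $G_\infty(f,\alpha)=W_\infty$, that is, if every $K_n/K_{n-1}$ is maximal. For $d=2$, the group $W_\infty$ is all of $\Aut(T_\infty)$.

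The basic example is the generic one, $f=x^d+t$ and $\alpha=0$ over $k(t)$. In characteristic zero its representation is surjective; see \cite[Theorem 1.3]{Hin18}. The reason is that the polynomials $f^n(0)\in\Z[t]$ are square-free, as one sees by reducing their derivatives modulo a prime dividing $d$. This argument, which goes back to Gleason, is unavailable in characteristic $p$, and its conclusion is false there: for $d=2$, the polynomial $f^3(0)$ has a double root modulo $23$.

Jones was led to the case $d=2$, $k=\F_p$ by his study of the $p$-adic Mandelbrot set \cite{Jon07}. By adapting an argument of Stoll \cite{Sto92} that needs $-1$ to be a non-square, he proved surjectivity for $p\equiv3\pmod4$ \cite[Theorem 3.2]{Jon05}. In \cite[\S2.1]{Jon13} he asks whether it holds in every odd characteristic. Finite index theorems in characteristic $p$ have since been proved by Hindes \cite{Hin18}, Hindes and Jones \cite{HJ}, and Carney, Hindes and Tucker \cite{CHT}, but they leave finitely many levels undecided for each $p$. Our first result answers Jones's question, in every degree.

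\begin{theorem}\label{thm:generic}
Let $d\geq2$, and let $k$ be any field of characteristic not dividing $d$ that contains the $d$-th roots of unity. Then $G_\infty(x^d+t,0)=W_\infty$ over $k(t)$. In particular, $G_\infty(x^2+t,0)=\Aut(T_\infty)$ over $\F_p(t)$ for every odd prime $p$.
\end{theorem}

The proof also settles surjectivity for every $x^2+c$ over a rational function field.

\begin{theorem}\label{thm:rational}
Let $k$ be a field of characteristic not $2$, let $c\in k(t)$ be nonconstant, and let $f=x^2+c$. Then the following statements hold over $k(t)$:
\begin{enumerate}
\item If $\operatorname{char}(k)\neq23$, then $G_\infty(f,0)=W_\infty$ if and only if $G_2(f,0)=W_2$. This happens if and only if none of $-c$, $\,c^2+c$ and $-c-1$ is a square in $k(t)$.
\item If $\operatorname{char}(k)=23$, then $G_\infty(f,0)=W_\infty$ if and only if $G_3(f,0)=W_3$, and the second level does not suffice.
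\end{enumerate}
\end{theorem}

\begin{remark}
The analogous problem over $\Q$ is open. Stoll \cite{Sto26} has recently shown that the second level suffices for half of the rational $c$ outside a certain interval, and he gives evidence that the fourth level always suffices. For results conditional on Vojta's conjecture, see \cite{Hin16}.
\end{remark}

We next allow arbitrary function fields and base points. Let $h(z)$ denote the height of $z\in K$, that is, the degree of its divisor of poles. In characteristic zero, Hindes \cite{Hin15} gave index bounds for quadratic polynomials over $k(t)$ that are uniform over large families. The following theorem gives such uniformity in every characteristic not dividing $d$, and it assumes the irreducibility of only one iterate.

\begin{theorem}\label{thm:uniform}
There is a constant $C$, depending only on $d$, with the following property. Suppose that $k$ is algebraically closed and that $K/k$ has genus $g$. Let $f=x^d+c$ with $c\in K$ nonconstant, let $\alpha\in K$, and let $N\geq1$ satisfy
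\[d^N\geq CNB,\qquad\text{where}\quad B:=1+g+\frac{h(\alpha)}{h(c)}.\]
If $f^N(x)-\alpha$ is irreducible over $K$, then for all $n>N$ the polynomial $f^n(x)-\alpha$ is irreducible and $K_n/K_{n-1}$ is maximal. In particular,
\[[W_\infty:G_\infty(f,\alpha)]=[W_N:G_N(f,\alpha)].\]
\end{theorem}

\begin{remark}
One may thus take $N=\log_dB+O(\log\log 3B)$. The main term cannot be reduced; see Remark \ref{rem:sharp}.
\end{remark}

Finally, we apply Theorem \ref{thm:uniform} to count surjective representations. Hilbert's irreducibility theorem controls any single level of the tower, but not infinitely many levels at once. For certain post-critically finite maps one fixed level determines all the others, and this was exploited by Benedetto, Ghioca, Juul and Tucker \cite{BGJT}. Our maps have infinite critical orbit, but the level in Theorem \ref{thm:uniform} grows slowly enough to be reached by a sieve. Let $P(H)$ be the set of polynomials in $\F_q[t]$ of degree at most $H$.

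\begin{theorem}\label{thm:density}
Let $q\equiv1\pmod d$ be a prime power, let $K=\F_q(t)$, and let $H\geq2$. Then for every nonconstant $c\in P(H)$,
\[\frac{\#\{\alpha\in P(H):G_\infty(x^d+c,\alpha)=W_\infty\}}{\#P(H)}=1-O\bigg(\frac{(\log H)^2}{\sqrt H}\bigg),\]
where the implied constant depends only on $d$ and $q$. In particular, for each fixed nonconstant $c\in\F_q[t]$, the base points giving a surjective representation have density one in $\F_q[t]$.
\end{theorem}

\begin{corollary}\label{cor:duke}
Let $q$ be odd, and write each monic quadratic polynomial over $\F_q[t]$ as $(x-a)^2+b$. The proportion of $(a,b)\in P(H)^2$ for which the arboreal representation of this polynomial, rooted at $0$, has image $\Aut(T_\infty)$ tends to $1$ as $H\to\infty$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:duke} is a dynamical analog, over a global field, of Duke's theorem that almost all elliptic curves over $\Q$ have no exceptional primes \cite{Duk}. Hindes and Jones \cite{HJ} proved a corresponding statement over $\Q(t)$.
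\end{remark}

\begin{remark}
As in the characteristic zero arguments of \cite{Hin18} and \cite{DHHJ}, we control the repeated zeros of $f^n(0)-\alpha$ by differentiating, and we find primitive zeros by comparing degrees. When $d\geq3$, the Mason--Stothers inequality is strong enough for the first step. When $d=2$ it just fails. In that case we show that a shortage of simple zeros forces the previous term of the orbit to satisfy a differential equation of small height, like the classical one satisfied by solutions of a polynomial Pell equation. We then use congruences along the critical orbit to transfer this equation to the first few terms of the orbit, where it can be ruled out by hand. Differential equations also play a role in \cite{HJ}, where Riccati equations are excluded along backward orbits.
\end{remark}

The paper is organized as follows. Section \ref{sec:tools} contains a maximality criterion and the congruences that we need. In Section \ref{sec:roots} we bound the repeated roots in the orbit of zero, and in Section \ref{sec:kt} we deduce Theorems \ref{thm:generic} and \ref{thm:rational}. Theorem \ref{thm:uniform} is proved in Section \ref{sec:ff}, and the density results are proved in Section \ref{sec:density}.

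\section{Maximality and divisibility tools}\label{sec:tools}

Throughout the paper we write $c_n=f^n(0)$. Our first tool is a variant of Stoll's maximality criterion \cite[Lemma 1.6]{Sto92}; compare \cite[\S2]{DHHJ}. Since we allow composite $d$, we include the proof.

\begin{lemma}\label{lem:max}
Suppose that $k$ is algebraically closed and that $f^{n-1}(x)-\alpha$ is irreducible over $K$, where $n\geq1$. Suppose also that for each prime $\ell\mid d$ there is a place $\p$ of $K$, not a pole of $c$ or $\alpha$, with the following properties:
\begin{enumerate}
\item $v_\p(c_m-\alpha)=0$ for all $1\leq m<n$,
\item $v_\p(c_n-\alpha)$ is not divisible by $\ell$.
\end{enumerate}
Then $K_n/K_{n-1}$ is maximal and $f^n(x)-\alpha$ is irreducible over $K$.
\end{lemma}

\begin{proof}
Let $\gamma$ run over the roots of $f^{n-1}(x)-\alpha$, so that $K_n$ is generated over $K_{n-1}$ by the $d$-th roots of the elements $\gamma-c$. Fix $\ell$ and the corresponding place $\p$. The finite critical values of $f^{n-1}$ are $c_1,\dots,c_{n-1}$, and this remains true modulo $\p$. By (1), the polynomial $f^{n-1}(x)-\alpha$ is therefore separable modulo $\p$. Hence $\p$ is unramified in $K_{n-1}$, and the $\gamma$ are integral and pairwise incongruent at any place $\mathfrak P$ above $\p$. Since
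\begin{equation}\label{eq:norm}
c_n-\alpha=\prod_\gamma(c-\gamma),
\end{equation}
there is one root $\gamma_0$ with $v_{\mathfrak P}(\gamma_0-c)=v_\p(c_n-\alpha)$, and $v_{\mathfrak P}(\gamma-c)=0$ for all the others.

Now suppose that $\prod_\gamma(\gamma-c)^{e_\gamma}$ is an $\ell$-th power in $K_{n-1}$. Taking valuations at $\mathfrak P$ gives $\ell\mid e_{\gamma_0}$. The Galois group permutes the $\gamma$ transitively, so the conjugates of $\mathfrak P$ give $\ell\mid e_\gamma$ for all $\gamma$. Thus the $\gamma-c$ are independent modulo $\ell$-th powers for each $\ell\mid d$. As $k$ contains all roots of unity, they are independent modulo $d$-th powers, and maximality follows from Kummer theory. In particular, each $x^d-(\gamma-c)$ is irreducible over $K(\gamma)$, so that $f^n(x)-\alpha$ is irreducible over $K$.
\end{proof}

It is convenient to rescale $f$. Put $s=c^{d-1}$ and $\phi(x)=c^{-1}f(cx)=sx^d+1$. Then $c_n=c\cdot a_n(s)$, where the monic polynomials $a_n=\phi^n(0)\in k[s]$ are given by
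\[a_1=1,\qquad a_{n+1}=sa_n^d+1.\]
They satisfy $a_n(0)=1$. Their degrees $\delta_n$ satisfy $\delta_1=0$ and $\delta_{n+1}=d\delta_n+1$, so that
\begin{equation}\label{eq:degrees}
\delta_1+\dots+\delta_n\leq\delta_{n+1},\qquad d^{n-1}\leq\delta_{n+1}\leq d^n\qquad(n\geq1).
\end{equation}
Let $b_n$ be the \emph{primitive part} of $a_n$. This is the monic polynomial whose roots in $\bar k$ are those roots of $a_n$ that are not roots of any earlier $a_m$, taken with their multiplicities in $a_n$. A prime will always denote differentiation with respect to $s$. The second part of the next lemma is the rigid divisibility property used in \cite{Odo,Sto92}.

\begin{lemma}\label{lem:cong}
For all $m,i,n\geq1$, the following statements hold in $k[s]$:
\begin{enumerate}
\item $a_{m+i}\equiv a_i\pmod{a_m^d}$ and $a_{m+i}'\equiv a_i'\pmod{a_m}$.
\item $a_n=\prod_{e\mid n}b_e$.
\end{enumerate}
\end{lemma}

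\begin{proof}
Since $\phi^i(x)$ is a polynomial in $x^d$, we have $a_{m+i}=\phi^i(a_m)\equiv\phi^i(0)\pmod{a_m^d}$. Differentiating gives the second congruence in (1).

For (2), let $s_0$ be a root of $b_e$. Then $0$ has exact period $e$ under $s_0x^d+1$, so $a_n(s_0)=0$ if and only if $e\mid n$. Moreover $a_{(j+1)e}\equiv a_e\pmod{a_{je}^d}$ by (1). By induction on $j$, every $a_{je}$ vanishes at $s_0$ to the same order as $a_e$.
\end{proof}

\section{Repeated roots in the orbit of zero}\label{sec:roots}

In this section $k$ is algebraically closed. Although the $b_n$ can have repeated roots, we show that they never have enough of them to defeat Lemma \ref{lem:max}. For $n\geq2$ we have
\[a_n'=a_{n-1}^{d-1}\,U_n,\qquad\text{where}\quad U_n:=a_{n-1}+d\,s\,a_{n-1}'.\]
Note that $\deg U_n\leq\delta_{n-1}$, and that $U_n\neq0$ because $U_n(0)=1$. Since $a_n$ and $a_{n-1}$ are coprime, for all $y\in k[s]$ and $\ell\geq2$ we have
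\begin{equation}\label{eq:divides}
y^\ell\mid a_n\quad\Longrightarrow\quad y^{\ell-1}\mid U_n.
\end{equation}
This is already enough when $d\geq3$.

\begin{proposition}\label{prop:higher}
Let $d\geq3$, let $n\geq2$, and let $\ell$ be a prime. Then $b_n$ has a root whose multiplicity is not divisible by $\ell$.
\end{proposition}

\begin{proof}
Otherwise $b_n=y^\ell$, and \eqref{eq:divides} gives $\deg b_n\leq\frac{\ell}{\ell-1}\delta_{n-1}\leq2\delta_{n-1}$. On the other hand, every divisor $e$ of $n$ with $1<e<n$ is at most $n-2$. So Lemma \ref{lem:cong} and \eqref{eq:degrees} give $\deg b_n\geq\delta_n-\delta_{n-1}\geq2\delta_{n-1}+1$, a contradiction.
\end{proof}

When $d=2$ this comparison of degrees gives no contradiction. It does show that $U_n/y$ has small degree, and we play this off against the congruences of Lemma \ref{lem:cong}.

\begin{proposition}\label{prop:quadratic}
Let $d=2$. Then the following statements hold:
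\begin{enumerate}
\item For every $n\geq2$, the polynomial $b_n$ has a root of odd multiplicity.
\item If $n\geq4$, or if $n=3$ and $\operatorname{char}(k)\neq23$, then $b_n$ has at least three such roots.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\delta_n=2^{n-1}-1$. We treat small and large $n$ separately.

\medskip\noindent\textbf{Case (1):} $n\leq4$. We have
\[b_2=s+1,\qquad b_3=s^3+2s^2+s+1,\qquad b_4=s^6+3s^5+3s^4+3s^3+2s^2+1.\]
The first two have odd degree, and $b_3$ has discriminant $-23$. This proves the claims for $n=2,3$.

The discriminant of $b_4$ over $\Z$ is $58673=23\cdot2551$, which is square-free. Up to sign, it is the determinant of multiplication by $b_4'$ on $\Z[s]/(b_4)$. Over any field this map therefore has corank at most $1$, which means that $\gcd(b_4,b_4')$ has degree at most $1$. Hence $b_4$ has at least four simple roots.

\medskip\noindent\textbf{Case (2):} $n\geq5$. Suppose that $b_n$ has at most two roots of odd multiplicity. By Lemma \ref{lem:cong}, we can write
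\[a_n=Ay^2\qquad\text{with}\qquad\deg A\leq2+\sum_{e\mid n,\ e<n}\delta_e.\]
We claim that
\begin{equation}\label{eq:small}
\deg A<\delta_{n-2}.
\end{equation}
For $n=5$ we have $\deg A\leq2<3=\delta_3$. For $n\geq6$, put $m=\lfloor n/2\rfloor$, so that $3\leq m\leq n-3$. Then $\deg A\leq2+(2^m-1-m)<2^{n-3}-1$, as claimed.

By \eqref{eq:divides} we have $U_n=yV$ for some nonzero $V\in k[s]$, and
\[2\deg V\leq2\delta_{n-1}-(\delta_n-\deg A)=\deg A-1.\]
Eliminating $y$, we obtain
\begin{equation}\label{eq:pell}
A\,U_n^2=V^2a_n.
\end{equation}
Now reduce \eqref{eq:pell} modulo $a_{n-2}$. By Lemma \ref{lem:cong} we have $a_{n-1}\equiv1$, $a_{n-1}'\equiv0$ and $a_n\equiv s+1$. Hence $U_n\equiv1$, and $a_{n-2}$ divides $A-(s+1)V^2$. This polynomial has degree at most $\deg A$, so it vanishes by \eqref{eq:small}. Therefore \eqref{eq:pell} becomes
\[a_n=(s+1)\,U_n^2.\]
Next reduce this identity modulo $a_{n-3}$. This time $a_{n-1}\equiv s+1$, $a_{n-1}'\equiv1$ and $a_n\equiv a_3$, so that $U_n\equiv3s+1$. It follows that $a_{n-3}$ divides
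\[(s+1)(3s+1)^2-(s^3+2s^2+s+1)=s\,(8s^2+13s+6).\]
Since $a_{n-3}(0)=1$, it divides the quadratic $8s^2+13s+6$. For $n\geq6$ this is impossible, because $\delta_{n-3}\geq3$. For $n=5$ it is impossible because $a_2=s+1$, while the quadratic takes the value $1$ at $s=-1$.
\end{proof}

\section{Surjective representations over $k(t)$}\label{sec:kt}

We can now answer Jones's question.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Enlarging $k$ can only shrink the Galois groups, so we may assume that $k$ is algebraically closed. By induction, it suffices to find the places required by Lemma \ref{lem:max} for each $n\geq1$ and each prime $\ell\mid d$.

For $n=1$ take the place $t=0$. For $n\geq2$, Propositions \ref{prop:higher} and \ref{prop:quadratic} give a root $s_0$ of $b_n$ whose multiplicity $\mu$ is prime to $\ell$, and $s_0\neq0$ because $a_n(0)=1$. Choose $t_0$ with $t_0^{d-1}=s_0$, and recall that $c_m=t\,a_m(t^{d-1})$. Then $c_m(t_0)\neq0$ for $1\leq m<n$. Moreover, $c_n$ vanishes at $t_0$ to order $e\mu$, where $e$ is the ramification index of $t\mapsto t^{d-1}$ at $t_0$. Since $e$ divides $d-1$, this order is prime to $\ell$.
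\end{proof}

For a general $c\in k(t)$, we use the stronger second part of Proposition \ref{prop:quadratic}.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $E_n$ be the splitting field of $f^n$ over the subfield $k(c)$ of $k(t)$. By Theorem \ref{thm:generic}, its Galois group is $W_n$, a $2$-group with abelianization $(\Z/2\Z)^n$. Put $e_1=-c$ and $e_m=c_m$ for $m\geq2$, and write $e_I=\prod_{m\in I}e_m$.

By \eqref{eq:norm}, the element $e_m$ is the product of the $\gamma-c$ over the roots $\gamma$ of $f^{m-1}$, so it is a square in $E_m$. By Proposition \ref{prop:quadratic}(1), the $e_m$ are independent modulo squares in $k(c)$. Hence the quadratic extensions of $k(c)$ inside $E_n$ are exactly the fields $k(c)(\sqrt{e_I})$, for $I$ a nonempty subset of $\{1,\dots,n\}$.

Now $G_n(f,0)=\Gal(E_n/E_n\cap k(t))$, and every proper subgroup of a $2$-group lies in a subgroup of index $2$. Therefore
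\begin{equation}\label{eq:criterion}
G_n(f,0)=W_n\iff\text{no $e_I$ with $\emptyset\neq I\subseteq\{1,\dots,n\}$ is a square in $k(t)$.}
\end{equation}
This is the function field form of the criterion in \cite{Sto92}.

Let $m=\max I$, and suppose that $m\geq4$, or that $m=3$ and $\operatorname{char}(k)\neq23$. By Proposition \ref{prop:quadratic}(2), the element $e_I$, viewed as a polynomial in $c$, has at least three roots of odd multiplicity. Thus $\bar k(c)(\sqrt{e_I})$ has positive genus. By L\"uroth's theorem it is not contained in $\bar k(t)$, so $e_I$ is not a square in $k(t)$. Since $e_1e_2=c^2(-c-1)$, the equivalences in (1) and (2) now follow from \eqref{eq:criterion}.

Finally, in characteristic $23$ we have $c_3=c(c+8)^2(c+9)$. Take $c=-t^2-9$. Then none of $-c=t^2+9$, $\,-c-1=t^2+8$ and their product is a square, while $e_1e_3=\big(c(c+8)t\big)^2$. Hence $G_2(f,0)=W_2$ and $G_3(f,0)\neq W_3$.
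\end{proof}

\section{Arboreal representations over function fields}\label{sec:ff}

In this section $k$ is algebraically closed, $K/k$ has genus $g$, and $s\in K$ is nonconstant. We regard the $a_n$ as elements of $K$, so that $h(a_n)=\delta_nh(s)$. \emph{All implied constants depend only on $d$.} We write $\mathrm{d}z$ for the differential of $z\in K$. If $\mathrm{d}z\neq0$, then its divisor of poles has degree at most $2h(z)$, and so its divisor of zeros has degree at most $2h(z)+2g$. When $\mathrm{d}s\neq0$ we put $z'=\mathrm{d}z/\mathrm{d}s$, and then
\begin{equation}\label{eq:derivative}
h(z')\leq2h(z)+2h(s)+2g.
\end{equation}

We first show that a late term of the critical orbit cannot satisfy certain differential equations of small height.

\begin{lemma}\label{lem:ode}
Let $Q\in K[z,w]$ be a nonzero polynomial whose coefficients have height at most $R$. Assume that one of the following conditions holds:
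\begin{enumerate}
\item $Q$ is a linear combination of $z$ and $w$.
\item $d=2$, and $Q$ is a linear combination of $w^2$, $zw$, $z^2$ and $1$.
\end{enumerate}
If $Q(a_m,a_m')=0$, then $d^mh(s)\ll R+h(s)$.
\end{lemma}

\begin{proof}
We claim that $Q(a_i,a_i')\neq0$ for some $i\leq4$. Under condition (1) this is clear, since $(a_1,a_1')=(1,0)$ and $(a_2,a_2')=(s+1,1)$ are linearly independent.

Under condition (2), we must show that the four vectors $\rho_i=(a_i'^2,\,a_ia_i',\,a_i^2,\,1)$, $1\leq i\leq4$, are linearly independent. We have
\[a_2-a_1=s,\qquad a_3-a_2=2s^2+s^3,\qquad a_4-a_3=4s^3+\cdots.\]
Keeping the lowest-order term of each entry over $\Z[s]$, the first three coordinates of $\rho_2-\rho_1$, $\rho_3-\rho_2$ and $\rho_4-\rho_3$ are the rows of
\[\begin{pmatrix}1&1&2s\\8s&4s&4s^2\\24s^2&12s^2&8s^3\end{pmatrix}.\]
So the determinant of the $\rho_i$ is congruent to $\pm16s^4$ modulo $s^5$. It is nonzero in $K$ because $s$ is transcendental and the characteristic is not $2$. This proves the claim.

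Fix such an $i$. We may assume that $m\geq6$. By Lemma \ref{lem:cong},
\[0\neq Q(a_i,a_i')=Q(a_i,a_i')-Q(a_m,a_m')=a_{m-i}\,\Theta,\]
where $\Theta$ is a $k[s]$-linear combination of the coefficients of $Q$. The zeros of $a_{m-i}$ are not poles of $s$, and away from the poles of $s$ the element $\Theta$ has at most $4R$ poles, counted with multiplicity. Hence
\[h(a_{m-i})\leq h\big(Q(a_i,a_i')\big)+4R\ll R+h(s).\]
Since $h(a_{m-i})\geq d^{m-6}h(s)$ by \eqref{eq:degrees}, the lemma follows.
\end{proof}

Next, we use Lemma \ref{lem:ode} to show that a positive proportion of the zeros of $a_n-\beta$ are simple.

\begin{proposition}\label{prop:simple}
There is a constant $\kappa>0$, depending only on $d$, with the following property. Let $\beta\in K$ with $\beta\neq1$, assume that $\mathrm{d}s$ and $\mathrm{d}\beta$ are not both zero, and put $M=h(s)+h(\beta)+g$. Then for all $n\geq3$ with $a_n\neq\beta$, the number of simple zeros of $a_n-\beta$ is at least
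\[\kappa\,d^nh(s)-O(M).\]
\end{proposition}

\begin{proof}
Suppose first that $\mathrm{d}s=0$. Then $\mathrm{d}(a_n-\beta)=-\mathrm{d}\beta\neq0$, so a zero of $a_n-\beta$ of order $\mu\geq2$ is a zero of $\mathrm{d}\beta$ of order at least $\mu-1\geq\mu/2$. The multiple zeros therefore have total order $O(M)$. As $h(a_n-\beta)\geq\delta_nh(s)-M$, the result follows.

From now on assume that $\mathrm{d}s\neq0$. Put
\[a=a_{n-1},\qquad\lambda=\frac{\beta-1}{s},\qquad u=\frac{a^d}{\lambda}.\]
Then $h(\lambda)$ and $h(\lambda')$ are $O(M)$ by \eqref{eq:derivative}, and
\[u-1=\frac{a_n-\beta}{\beta-1},\qquad u'=\frac{a^{d-1}\,(d\lambda a'-\lambda'a)}{\lambda^2}.\]
Let $\nu$ be the number of simple zeros of $u-1$. It differs by $O(M)$ from the number of simple zeros of $a_n-\beta$, so it suffices to prove that
\begin{equation}\label{eq:goal}
d^nh(s)\ll\nu+M.
\end{equation}

\medskip\noindent\textbf{Case (1):} $u'=0$. Then $Q=d\lambda w-\lambda'z$ is nonzero and vanishes at $(a,a')$, so Lemma \ref{lem:ode} gives $d^nh(s)\ll M$.

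\medskip\noindent\textbf{Case (2):} $u'\neq0$ and $d\geq3$. The Riemann--Hurwitz formula for the separable map $u$ gives the Mason--Stothers inequality \cite{Mas},
\[h(u)\leq2g-2+\#u^{-1}(\{0,1,\infty\}).\]
Here $\#u^{-1}(0)\leq h(a)+O(M)$, $\;\#u^{-1}(\infty)=O(M)$, and $\#u^{-1}(1)\leq(h(u)+\nu)/2$. Since $h(u)=d\,h(a)+O(M)$, we obtain $\nu\geq(d-2)h(a)-O(M)$. This implies \eqref{eq:goal}.

\medskip\noindent\textbf{Case (3):} $u'\neq0$ and $d=2$. Consider the quadratic differential
\[\eta=\frac{(\mathrm{d}u)^2}{u(u-1)}.\]
At a zero of $u$ or of $u-1$ of order $\mu$, it has order at least $\mu-2$. At a pole of $u$ it has order at least $-2$, and it is regular everywhere else. Now $u=a^2/\lambda$ has only $O(M)$ simple zeros and $O(M)$ distinct poles. So the divisor of poles of $\eta$ has degree at most $\nu+O(M)$. It follows that the function
\[r=\frac{\eta}{(\mathrm{d}s)^2}=\frac{(2\lambda a'-\lambda'a)^2}{\lambda^2(a^2-\lambda)}\]
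has height at most $\nu+O(M)$. Hence the polynomial
\[Q(z,w)=(2\lambda w-\lambda'z)^2-r\lambda^2(z^2-\lambda)\]
has coefficients of height $O(\nu+M)$ and vanishes at $(a,a')$. It is nonzero, since the coefficient of $w^2$ is $4\lambda^2$. Now \eqref{eq:goal} follows from Lemma \ref{lem:ode}.
\end{proof}

It remains to show that one of these simple zeros is primitive.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $s=c^{d-1}$ and $\beta=\alpha/c$, so that $c_m-\alpha=c\,(a_m-\beta)$. Let $n>N$, and assume by induction that $f^{n-1}(x)-\alpha$ is irreducible. Since $d^n/n$ is nondecreasing in $n$, we have $d^n\geq CnB$. For $1\leq m<n$, the polynomial $\phi^m(x)-\beta$ is irreducible and so has no root in $K$. In particular,
\begin{equation}\label{eq:nonzero}
a_m\neq\beta\quad\text{and}\quad\phi^m(\beta)\neq\beta\qquad\text{for $1\leq m<n$.}
\end{equation}

If $k$ has characteristic $p>0$, let $p^e$ be the largest power of $p$ such that $s$ and $\beta$ both lie in $L=K^{p^e}$. It exists because $s$ is nonconstant. In characteristic zero let $L=K$. In either case $L$ has genus $g$, and $\mathrm{d}s$ and $\mathrm{d}\beta$ are not both zero on $L$. Each place of $L$ extends uniquely to $K$, with ramification index prime to $d$. From now on we take places and heights in $L$. This does not change the ratio $h(\beta)/h(s)$, so that
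\[M=h(s)+h(\beta)+g\ll B\,h(s).\]

Let $\kappa$ be as in Proposition \ref{prop:simple}, and fix $j\geq2$ with $d^{-j}\leq\kappa/2$. If $C$ is large, then $n>j$, and also $h(a_n)>h(\beta)$, so that $a_n\neq\beta$. Call a place of $L$ \emph{bad} if it is one of the following:
\begin{itemize}
\item a zero or pole of $s$, or a pole of $\beta$,
\item a zero of $a_m-\beta$ for some $1\leq m\leq n-j$,
\item a zero of $\phi^i(\beta)-\beta$ for some $1\leq i<j$.
\end{itemize}
By \eqref{eq:nonzero} and \eqref{eq:degrees}, there are at most $d^{n-j}h(s)+O(nM)$ bad places. Also $\beta\neq a_1=1$, so Proposition \ref{prop:simple} applies. It shows that $a_n-\beta$ has at least
\[\tfrac{\kappa}{2}\,d^nh(s)-O(nM)\geq\Big(\tfrac{\kappa}{2}\,d^n-O(nB)\Big)h(s)\]
simple zeros that are not bad. This is positive if $C$ is large enough in terms of $d$.

Let $\p$ be such a zero. If $a_m\equiv\beta\pmod\p$ for some $n-j<m<n$, then $\phi^{n-m}(\beta)\equiv a_n\equiv\beta\pmod\p$, and $\p$ would be bad. Hence $a_m-\beta$ is a unit at $\p$ for every $1\leq m<n$. At the place of $K$ above $\p$, the element $c$ is a unit and $\alpha$ is regular, so this place satisfies the hypotheses of Lemma \ref{lem:max} for every $\ell\mid d$. Thus $K_n/K_{n-1}$ is maximal and $f^n(x)-\alpha$ is irreducible, which completes the induction.
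\end{proof}

\begin{remark}\label{rem:sharp}
The level $N$ in Theorem \ref{thm:uniform} cannot be taken smaller than $\log_dB-O(1)$. To see this, let $K=k(t)$ and $c=t$, fix $n\geq2$, and put
\[y=1+t^{d-1},\qquad\alpha=t+\frac{c_n-t}{1-y^d}.\]
Then $B\ll d^n$. The function $\alpha-t$ has a simple zero at $t=0$, and $c_m\equiv t\pmod{t^d}$ for all $m\geq1$. So every $f^m(x)-\alpha$ is Eisenstein at $t=0$. However, $c_n-\alpha=y^d(c_1-\alpha)$ is a $d$-th power in $K_1$. By \eqref{eq:norm}, the extension $K_n/K_{n-1}$ is not maximal.
\end{remark}

\section{Applications to density of surjective representations}\label{sec:density}

For $c,\alpha\in P(H)$, Theorem \ref{thm:uniform} leaves only $O(\log H)$ levels to examine, and we handle these with Brun's pure sieve. In this section $\pi$ denotes a monic irreducible polynomial in $\F_q[t]$, we write $|\pi|=q^{\deg\pi}$, and implied constants may depend on $d$ and $q$. We use the standard estimate
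\begin{equation}\label{eq:mertens}
\sum_{\deg\pi\leq X}\frac1{|\pi|}=\log X+O(1)\qquad(X\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume that $H$ is large, and it suffices to prove surjectivity over $\overline{\F}_q(t)$. Over this field $g=0$ and $B\leq H+1$, so Theorem \ref{thm:uniform} applies with $N=\lceil2\log_dH\rceil$. Hence $G_\infty(f,\alpha)=W_\infty$ as soon as $G_N(f,\alpha)=W_N$.

Fix $n\leq N$ and put $D=\prod_{1\leq m<n}(c_n-c_m)$. This polynomial is nonzero, because the $c_m$ have distinct degrees, and $\deg D\leq Nd^{N-1}H\leq H^4$. Let $\mathcal P$ be the set of $\pi\nmid D$ with $\deg\pi\leq\sqrt H$. Choose $\alpha\in P(H)$ uniformly at random, and let $\mathcal A_\pi$ be the event that $\pi$ divides $c_n-\alpha$ exactly once.

If $\mathcal A_\pi$ occurs for some $\pi\in\mathcal P$, then $c_m-\alpha\equiv c_m-c_n\not\equiv0\pmod\pi$ for $1\leq m<n$. In that case any root of $\pi$ gives a place as required by Lemma \ref{lem:max} at level $n$. Since $N\ll\log H$, it is therefore enough to show that
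\begin{equation}\label{eq:sieve}
\operatorname{Prob}\big(\text{no $\mathcal A_\pi$ with $\pi\in\mathcal P$ occurs}\big)\ll\frac{\log H}{\sqrt H}.
\end{equation}

The set $P(H)$ is equidistributed modulo every nonzero polynomial of degree at most $H$. So $\mathcal A_\pi$ has probability $\omega_\pi=|\pi|^{-1}-|\pi|^{-2}$. Moreover, if $r$ is the largest even integer not exceeding $\sqrt H/2$, then any $r$ of these events are independent.

Put $S=\sum_{\pi\in\mathcal P}\omega_\pi$. To estimate $S$, consider the sum of $1/|\pi|$ over $\pi\mid D$. By \eqref{eq:mertens}, the terms with $|\pi|\leq H^4$ contribute at most $\log\log H+O(1)$. There are at most $H^4$ other terms, and they contribute at most $1$. Using \eqref{eq:mertens} again, we find that
\[\tfrac12\log H-\log\log H-O(1)\leq S\leq\log H.\]

Let $\sigma_i$ be the $i$-th elementary symmetric function of the $\omega_\pi$, $\pi\in\mathcal P$. We apply the Bonferroni inequalities twice, first to the $\mathcal A_\pi$ and then to fully independent events with the same probabilities. They show that the probability in \eqref{eq:sieve} is at most
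\[\sum_{i=0}^r(-1)^i\sigma_i\;\leq\;\prod_{\pi\in\mathcal P}(1-\omega_\pi)+\sigma_r\;\leq\;e^{-S}+\frac{S^r}{r!}\;\ll\;\frac{\log H}{\sqrt H}.\qedhere\]
\end{proof}

Because this estimate is uniform in $c$, we may also let $c$ vary.

\begin{proof}[Proof of Corollary \ref{cor:duke}]
The translation $x\mapsto x-a$ conjugates $(x-a)^2+b$ with base point $0$ to $x^2+c$ with base point $\alpha$, where $(c,\alpha)=(b-a,-a)$. The map $(a,b)\mapsto(c,\alpha)$ is a bijection of $P(H)^2$, and $c$ is constant for a proportion $q^{-H}$ of all pairs. Summing the estimate of Theorem \ref{thm:density} over the nonconstant $c\in P(H)$ gives the result.
\end{proof}

\end{document}
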